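\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Frechet}{Fr\'echet}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hash}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof of the trade-off for\\ locality-sensitive hashing of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hashing curves with at most $M$ vertices in $\R^d$ under the
discrete \Frechet{} distance. Driemel and Silvestri proved that for every $K$
there is a locality-sensitive hashing scheme with approximation factor
$4d^{3/2}\ceil{M/K}$ in which far curves never collide and near curves collide
with probability at least $2^{-K}\binom{M+K-1}{K-1}^{-1}$. We give a shorter
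proof, based on a simpler scheme: add a random sign times the search radius to
each coordinate, round to one randomly shifted grid, and delete repetitions.
A single application of Jensen's inequality shows that near curves collide with
probability at least $4^{-K}$. This removes the factor $M^{K-1}$ from the space
and the query time of the resulting near-neighbor data structure. We also
recover, with their exact constants, the theorems of Driemel and Silvestri on
linear and on constant approximation.
\end{abstract}

\section{Introduction}

This paper is about near-neighbor queries among curves in $\R^d$, compared by
their discrete \Frechet{} distance $d_F$. In the \emph{$(c,r)$-near neighbor
problem} we store $n$ curves. Whenever one of them is within distance $r$ of a
query curve, we have to name one that is within distance $cr$. Following Indyk
and Motwani~\cite{IM}, it is enough to find a random hash function that often
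agrees on near pairs and rarely on far pairs. For curves, the obstacle is that
each curve is hashed alone, while the distance depends on an alignment of the two.

\subsection{State of the art}

The first data structure for the problem is due to Indyk~\cite{Indyk}. The first
locality-sensitive hashing (LSH) schemes are due to Driemel and
Silvestri~\cite{DS}, who gave three of them for $d_F$, all without collisions
between far curves. Let $M$ bound the number of vertices of a curve. Their
basic scheme rounds the vertices to a randomly shifted grid and deletes
repetitions; its approximation factor is linear in the number of vertices. Their
second scheme perturbs each vertex uniformly in a cube of the size of a grid
cell and rounds to a fixed grid; its approximation factor is $4d^{3/2}$. Their
third scheme covers the whole range in between. For any integer $K\ge1$, it has
approximation factor and collision probability
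\begin{equation}\label{eq:ds}
 c=4d^{3/2}\ceil{M/K}
 \qquad\text{and}\qquad
 2^{-K}\binom{M+K-1}{K-1}^{-1}.
\end{equation}
It cuts the query curve into $K$ equal pieces, cuts the input curve into $K$
random pieces, and applies the basic scheme to each piece with a new grid. The
analysis bounds the chance that the two partitions fit an optimal alignment,
conditions on this event, applies the analysis of the basic scheme $K$ times,
and joins the alignments of the pieces.

We know of no other proof of this trade-off. Later work has either built on the
basic scheme~\cite{CDS,DPS} or aimed at approximation factor $1+\varepsilon$.
Emiris and Psarros~\cite{EP} reach this factor by enumerating all alignments.
Filtser, Filtser and Katz~\cite{FFK} store all grid curves close to an input
curve, which takes space $n\cdot O(1/\varepsilon)^{Md}$ and gives query time
$O(Md)$. For constant approximation this is much faster than any of the LSH
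schemes, including ours, but the space is exponential in $M$.

\subsection{Our results}

We show that there is no need to partition the curves. Our scheme uses one
randomly shifted grid and moves each coordinate of each vertex by $+r$ or $-r$
at random. For near curves and \emph{every} position of the grid, some choice of
signs produces a collision. Only the signs of coordinates within distance $r$ of
a cell boundary matter, and on average there are at most $2K$ of these. By
Jensen's inequality, the collision probability is at least $4^{-K}$.

Section~\ref{sec:tradeoff} gives this proof in full. Apart from Jensen's
inequality, it needs only a short observation on alignments
(Lemma~\ref{lem:blocks}). The same argument covers constant approximation, which
has a separate case analysis in~\cite{DS}. The resulting data structure is shown
in Table~\ref{tab}. In Section~\ref{sec:constants} we check that all three
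theorems of~\cite{DS} for $d_F$ follow with their exact constants. They are
stated there for three particular hash families. We prove that families with
these guarantees exist, which is what the data structures require. We do not
treat the extensions in~\cite{DS} to constrained alignments and dynamic time
warping.

Several ingredients come from earlier work. The shifted grid, the deletion of
repetitions, the independent perturbation of vertices, and
Lemma~\ref{lem:blocks} are from~\cite{DS}; our scheme combines the first two
schemes of that paper. Chan and Rahmati~\cite{CR} shift a grid so that few
vertices are close to a cell boundary, in order to approximate the distance
between two given curves; see also~\cite{CF}. For point data, reaching
neighboring buckets by perturbing or probing is a familiar
idea~\cite{Pan,Lv,AKS}. What we add is the perturbation by exactly $\pm r$ and
its analysis in Lemma~\ref{lem:near}.

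\begin{table}[t]
\centering
\caption{Near-neighbor data structures obtained from LSH, for $n$ curves with at
most $M$ vertices, $d=O(1)$ and $1\le K\le M$. Queries succeed with high probability.}
\label{tab}
\medskip\small
\begin{tabular}{|l|l|l|l|}
\hline
Space & Query time & Approximation & Reference\\
\hline
$O(n\log n+nM)$ & $O(M\log n)$ & $O(M)$ & \cite{DS}\\
$O(2^{4Md}\,n\log n+nM)$ & $O(2^{4Md}M\log n)$ & $O(1)$ & \cite{DS}\\
$O(4^KM^{K-1}n\log n+nM)$ & $O(4^KM^K\log n)$ & $O(M/K)$ & \cite{DS}\\
\hline
$O(4^K(n+M)\log n+nM)$ & $O(4^KM\log n)$ & $O(M/K)$ & Cor.~\ref{cor:ds}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{The distance measure}

A \emph{curve} is a nonempty finite sequence of points in $\R^d$, called its
\emph{vertices}. Throughout, $P=p_1,\dots,p_{m_1}$ and $Q=q_1,\dots,q_{m_2}$ are
curves. A \emph{traversal} is a sequence of index pairs that leads from $(1,1)$
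to $(m_1,m_2)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. Its \emph{cost} is the
largest Euclidean distance $\|p_i-q_j\|$ over its pairs $(i,j)$. The
\emph{discrete \Frechet{} distance} $d_F(P,Q)$ is the least cost of a traversal.

A \emph{block} of a curve is a nonempty run of consecutive vertices. The next
lemma is a form of the star decomposition in~\cite[Section~2.1]{DS}.

\begin{lemma}\label{lem:blocks}
One can cut $P$ into blocks $P_1,\dots,P_s$ and $Q$ into blocks $Q_1,\dots,Q_s$,
and choose points $z_1,\dots,z_s$, so that for each $k$ all vertices of $P_k$ and
$Q_k$ are within distance $d_F(P,Q)$ of $z_k$.
\end{lemma}

\begin{proof}
Among the traversals of least cost, take a shortest one. No step $(1,0)$ is next
to a step $(0,1)$, since one step $(1,1)$ could replace both. So if we cut the
traversal at its $(1,1)$-steps, one of the two indices is constant in each piece.
Let $P_k$ and $Q_k$ consist of the vertices visited by the $k$-th piece, and let
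$z_k$ be the vertex with the constant index.
\end{proof}

\subsection{Locality-sensitive hashing}

As in~\cite{DS}, hashing may be asymmetric. A \emph{scheme} is a probability
distribution on pairs $(h_1,h_2)$ of functions defined on curves, where $h_1$ is
meant for input curves and $h_2$ for queries. The curves $P$ and $Q$
\emph{collide} if $h_1(P)=h_2(Q)$. Given a radius $r>0$ and an
\emph{approximation factor} $c$, we want a large collision probability when
$d_F(P,Q)\le r$, and no collisions when $d_F(P,Q)>cr$.

\section{Trade-off between approximation and collision probability}
\label{sec:tradeoff}

\subsection{Algorithm}

The scheme $\Hash_{\delta,\rho}$ has a cell width $\delta>0$ and a step size
$\rho\ge0$. In this section we will use $\rho=r$. For a shift
$t\in[0,\delta)^d$, the \emph{cell} of a point $v\in\R^d$ is
\[
 g_t(v)=\lfloor (v+t)/\delta\rfloor\in\mathbb{Z}^d ,
\]
where the floor is taken in each coordinate. Given sign vectors
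$\sigma=(\sigma_1,\sigma_2,\dots)$ with $\sigma_i\in\{-1,1\}^d$, we compute
$h^{t,\sigma}(P)$ in two steps.
\begin{enumerate}[label=(\roman*),nosep]
\item Send each vertex $p_i$ to the cell $g_t(p_i+\rho\sigma_i)$.
\item \emph{Collapse} the resulting sequence: keep one entry from each maximal
run of equal entries.
\end{enumerate}
The scheme draws $t$, $\sigma$ and a second sign sequence $\tau$, uniformly and
independently, and returns the pair $(h^{t,\sigma},h^{t,\tau})$. Thus the two
curves share the grid, and all signs are independent fair coins.

\subsection{Analysis}

\begin{lemma}\label{lem:near}
If $d_F(P,Q)\le r$ and $\delta\ge2r$, then $P$ and $Q$ collide under
$\Hash_{\delta,r}$ with probability at least $2^{-2d(m_1+m_2)r/\delta}$.
\end{lemma}

\begin{proof}
Take the blocks and the points $z_k$ from Lemma~\ref{lem:blocks}, and fix $t$.
Let $x$ be the $a$-th coordinate of a vertex of $P_k$ or $Q_k$, let $z$ be the
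$a$-th coordinate of $z_k$, and write $\gamma(y)=\lfloor(y+t_a)/\delta\rfloor$.
From $|x-z|\le r$ and $2r\le\delta$ we get
\[
 \gamma(x-r)\;\le\;\gamma(z)\;\le\;\gamma(x+r)\;\le\;\gamma(x-r)+1 .
\]
Call the coordinate \emph{critical} if $\gamma(x-r)\ne\gamma(x+r)$. The equation
$\gamma(x\pm r)=\gamma(z)$ holds for one sign if the coordinate is critical, and
for both signs otherwise. Let $N(t)$ be the number of critical coordinates among
the $d(m_1+m_2)$ coordinates of $P$ and $Q$. With probability $2^{-N(t)}$ over
the signs, all vertices of $P_k$ and $Q_k$ are sent to the cell $g_t(z_k)$, for
every $k$. Then both curves hash to the collapse of $g_t(z_1),\dots,g_t(z_s)$.

For a random $t$, each coordinate is critical with probability $2r/\delta$,
because the fractional part of $(x-r+t_a)/\delta$ is uniform in $[0,1)$. By
Jensen's inequality, the collision probability is at least
\[
 \E\,2^{-N(t)}\;\ge\;2^{-\E N(t)}\;=\;2^{-2d(m_1+m_2)r/\delta}. \qedhere
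\]
\end{proof}

\begin{lemma}\label{lem:far}
If $P$ and $Q$ collide under some pair of functions in $\Hash_{\delta,\rho}$,
then $d_F(P,Q)\le\sqrt d\,(\delta+2\rho)$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_s$ be the common hash value, and let $P_k$ and $Q_k$ be the
blocks that were collapsed to $w_k$. A vertex of $P_k$ and a vertex of $Q_k$ were
moved into the same cell, so they differ by at most $\delta+2\rho$ in each
coordinate. Some traversal has only such pairs: walk to the end of $P_k$, then to
the end of $Q_k$, and then enter $P_{k+1}$ and $Q_{k+1}$ together.
\end{proof}

It remains to choose $\delta$.

\begin{theorem}\label{thm:main}
Let $r>0$, $c\ge4\sqrt d$ and $\delta=(c/\sqrt d-2)r$. Under $\Hash_{\delta,r}$,
any two curves $P,Q$ satisfy:
\begin{enumerate}[label=(\roman*),nosep]
\item if $d_F(P,Q)\le r$, they collide with probability at least
$2^{-4d^{3/2}(m_1+m_2)/c}$;
\item if $d_F(P,Q)>cr$, they never collide.
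\end{enumerate}
In particular, if $m_1,m_2\le M$ and $c=4d^{3/2}\ceil{M/K}$ for an integer
$K\ge1$, then the probability in (i) is at least $4^{-\min\{K,M\}}$.
\end{theorem}

\begin{proof}
We have $\delta\ge cr/(2\sqrt d)\ge2r$, so Lemma~\ref{lem:near} gives (i). We
have $\sqrt d\,(\delta+2r)=cr$, so Lemma~\ref{lem:far} gives (ii). Finally,
$(m_1+m_2)/\ceil{M/K}\le2\min\{K,M\}$.
\end{proof}

The data structure follows in the usual way. We assume unit-cost arithmetic and
rounding, and that a coordinate or a cell index fits into one word.

\begin{corollary}\label{cor:ds}
Let $d=O(1)$, $n\ge2$ and $1\le K\le M$. For $n$ input curves and for queries,
all with at most $M$ vertices, the $(c,r)$-near neighbor problem with $c=O(M/K)$
can be solved with space $O(4^K(n+M)\log n+nM)$ and query time $O(4^KM\log n)$.
Each query succeeds with probability at least $1-1/n$.
\end{corollary}

\begin{proof}
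Draw $L=\ceil{4^K\ln n}$ independent pairs $(h_1,h_2)$ from the scheme of
Theorem~\ref{thm:main}. For each pair, build a hash table that holds, for each
value of $h_1$ on the input, the index of one curve with this value. The values
themselves are recomputed from the curves when needed. With standard perfect
hashing~\cite{FKS}, a table and its functions occupy $O(n+M)$ words, and a lookup
takes $O(M)$ time. A query $Q$ looks up $h_2(Q)$ in every table and reports any
match. By (ii), a match is within distance $cr$. By (i), if some input curve is
within distance $r$, the probability of finding no match is at most
$(1-4^{-K})^L\le1/n$.
\end{proof}

This implies the first three rows of Table~\ref{tab}: take $K=1$, $K=M$ and
general $K$, respectively. In particular, constant approximation with space
$O(n^{1+\alpha}\log n)$ and query time $O(n^\alpha\log^2n)$ is obtained for
$M\le\frac\alpha2\log_2n$, which includes the range
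$M\le\frac{\alpha}{4d}\log_2 n$ stated in~\cite{DS}.

\section{The original bounds with their constants}\label{sec:constants}

We now derive the exact guarantees of~\cite[Sections~3, 4 and~5]{DS}. The
constant-factor theorem and the trade-off~\eqref{eq:ds} follow from
Theorem~\ref{thm:main}, except for the trade-off with $K=1$ or $M\le2$. For these
values, and for the linear-factor theorem, we set $\rho=0$. Our scheme is then
the basic scheme of~\cite{DS}, and we use the union bound as they do.

\begin{theorem}[Driemel and Silvestri]\label{thm:ds}
Let $r>0$ and let $m,M,K\ge1$ be integers. For each of the following values of
$c$, there is a scheme under which curves with $d_F(P,Q)>cr$ never collide, and
curves with $d_F(P,Q)<r$ collide with the stated probability:
\begin{enumerate}[label=(\alph*),nosep]
\item $c=4d^{3/2}m$: more than $1/2$, if $\min\{m_1,m_2\}\le m$;
\item $c=4d^{3/2}$: more than $2^{-2d(m_1+m_2)}$;
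\item $c=4d^{3/2}\ceil{M/K}$: at least $2^{-K}\binom{M+K-1}{K-1}^{-1}$, if
$m_1,m_2\le M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), Theorem~\ref{thm:main} gives the larger probability $2^{-(m_1+m_2)}$.
For (c) with $K\ge2$ and $M\ge3$, it gives $4^{-\kappa}$, where
$\kappa=\min\{K,M\}$. This is enough, since $2^K\ge2^\kappa$ and
\[
 \binom{M+K-1}{K-1}=\prod_{i=1}^{K-1}\Bigl(1+\frac Mi\Bigr)
 \;\ge\;4\cdot2^{\kappa-2}=2^\kappa .
\]

In the remaining cases, use $\Hash_{\delta,0}$ with $\delta=cr/\sqrt d$.
Lemma~\ref{lem:far} excludes collisions of far curves. It suffices to show that
curves at distance $D<r$ fail to collide with probability less than $1/2$. Note
that a fixed axis-parallel cube of side $w$ meets more than one cell with
probability at most $dw/\delta$.

In (a), the pairs of blocks from Lemma~\ref{lem:blocks} lie in $s\le m$ cubes of
side $2D$. The curves collide if each cube meets only one cell, so they fail to
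collide with probability at most $2dmD/\delta<1/2$. Part (c) with $K=1$ is
part (a) with $m=M$. In (c) with $M\le2$, the only vertices are those of the pairs
$\{p_1,q_1\}$ and $\{p_{m_1},q_{m_2}\}$. Each pair lies in a cube of side $D$, so
the failure probability is at most $2dD/\delta<1/2$.
\end{proof}

\section{Conclusion}

One shifted grid and one random sign per coordinate give the whole trade-off of
Driemel and Silvestri for the discrete \Frechet{} distance. The factor $M^{K-1}$
in their bounds is the price of guessing where to cut the input curve, and it
disappears once the only guesses concern coordinates close to a cell boundary.
For fixed $d$ and $4\sqrt d\le c\le M$, the collision probability becomes
$2^{-O(M/c)}$. We do not know whether this is the best possible for schemes in
which far curves never collide.

\end{document}
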